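\documentclass{amsart}

\usepackage{a4wide,amssymb,amsthm,amsmath}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}
\newtheorem{Cor}{Corollary}
\newtheorem{Pro}{Proposition}
\newtheorem{Lem}{Lemma}
\theoremstyle{definition}
\newtheorem{Def}{Definition}
\newtheorem{Ex}{Example}
\theoremstyle{remark}
\newtheorem{Rk}{Remark}

\newcommand{\D}{\mathcal D}
\newcommand{\R}{\mathbb R}
\numberwithin{equation}{section}
\allowdisplaybreaks[1]

\begin{document}

\title{Paracontact $(\kappa,\mu)$-spaces and unit tangent bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a $g$-natural paracontact metric structure on the unit tangent bundle of a pseudo-Riemannian manifold is a $(\kappa,\mu)$-structure if and only if the base has constant curvature, with no restriction on the parameters or on $\kappa$. Conversely, every paracontact $(\kappa,\mu)$-space with $\kappa\neq-1$ is locally of this form, which classifies these spaces in all dimensions. For $\kappa=-1$ we determine when the converse holds, and we describe further spaces by means of Finsler metrics and paraSasakian structures. We also show that a paracontact $(\kappa,\mu)$-space is integrable unless $(\kappa,\mu)=(-1,0)$.
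\end{abstract}

\maketitle

\section{Introduction}

Contact metric $(\kappa,\mu)$-spaces were introduced in \cite{BKP}, with the unit tangent bundles of space forms as the basic examples. Boeckx \cite{Bo} classified the non-Sasakian ones locally, and Loiudice and Lotta \cite{LL} later found models among the tangent hyperquadric bundles of Lorentzian space forms.

The corresponding condition for paracontact metric manifolds \cite{KW,Za} was studied by Cappelletti Montano, K\"upeli Erken and Murathan \cite{CKM}. They showed that for $\kappa\neq-1$ it forces integrability and determines the curvature tensor, and they asked for a classification, drawing particular attention to the case $\kappa=-1$. For that case, Mart\'in-Molina \cite{M1,M2} obtained a pointwise normal form of the tensor $h$ and examples of every rank. Dacko \cite{Da} gave a local classification in dimension three. To our knowledge, none was available in higher dimensions.

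Calvaruso and Mart\'in-Molina \cite{CM} constructed a three-parameter family of \emph{$g$-natural} paracontact metric structures on the unit tangent bundle $T_1M$ of a Riemannian manifold. Assuming that the parameter $a$ is not zero, they proved in \cite[Theorem 5]{CM} that constant curvature of $M$ gives a $(\kappa,\mu)$-space, and that the converse holds if $\kappa\neq-1$. Abbassi and Boulagouaz \cite{AB} considered the subfamily $b=0$ over pseudo-Riemannian manifolds and characterised its paraSasakian members.

In this paper we will remove both restrictions from the theorem of \cite{CM}, allow $M$ to have any signature, and assume the nullity condition only for $R(\cdot,\xi)\xi$ (Theorem~\ref{th-natural}). We will then ask whether the $g$-natural structures account for \emph{all} non-paraSasakian paracontact $(\kappa,\mu)$-spaces. They do when $\kappa\neq-1$, and the excluded value $a=0$ already supplies every model. It follows that in dimension $2n+1$ there are exactly $n+1$ local isomorphism classes for each $\kappa\neq-1$ and each $\mu$ (Theorem~\ref{th-class}).

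For $\kappa=-1$ the answer is negative for every $\mu$ and in every dimension, even if $h$ has the largest possible rank. We will characterise the $g$-natural spaces in this case. We will also describe all $(-1,\mu)$-spaces with $\mu\neq2$ in terms of paraSasakian structures, and those with $\mu=2$ in terms of Finsler metrics, provided that $h$ is injective on an eigendistribution of $\varphi$. We do not classify the remaining $(-1,2)$-spaces.

The paper is organised as follows. Section~\ref{sec-prelim} collects the formulas that we need. In Section~\ref{sec-int} we express the $(\kappa,\mu)$-condition through the bi-Legendrian connection and prove the integrability theorem. Section~\ref{sec-nat} treats the $g$-natural structures, Section~\ref{sec-class} contains the classification, and Section~\ref{sec-minus} deals with $\kappa=-1$.

\section{Preliminaries}\label{sec-prelim}

\subsection{Paracontact metric manifolds}

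A \emph{paracontact metric structure} $(\varphi,\xi,\eta,g)$ on a manifold $N$ of dimension $2n+1\geq3$ satisfies
\[
\eta(\xi)=1,\quad \varphi^2=I-\eta\otimes\xi,\quad g(\varphi\,\cdot,\varphi\,\cdot)=-g+\eta\otimes\eta,\quad d\eta=g(\cdot,\varphi\,\cdot),
\]
where $2d\eta(X,Y)=X\eta(Y)-Y\eta(X)-\eta([X,Y])$. The contact distribution $\D=\ker\eta$ is the sum of the $(\pm1)$-eigendistributions $\D^\pm$ of $\varphi$, which are Legendrian and $g$-null. Conversely, a contact form and two complementary Legendrian distributions determine a unique structure. We write $X^\pm$ for the $\D^\pm$-component of a vector. An \emph{isomorphism} is a diffeomorphism preserving all four tensors.

Put
\[
h=\tfrac12\mathcal L_\xi\varphi,\qquad \tau=\varphi h,\qquad \sigma(X,Y)=g(\tau X,Y).
\]
The operators $h$ and $\tau$ are self-adjoint, kill $\xi$ and map $\D^\pm$ into $\D^\mp$ \cite{Za}. In particular, $\tau^2=-h^2$ and $\sigma(\D^+,\D^-)=0$. The structure is \emph{$K$-paracontact} if $h=0$ and \emph{integrable} if $\D^+$ and $\D^-$ are involutive. It is \emph{paraSasakian} exactly when it has both properties (see \cite[Section 2.2]{CCM}). It is a \emph{$(\kappa,\mu)$-structure}, for constants $\kappa$ and $\mu$, if the curvature $R^g(X,Y)=[\nabla^g_X,\nabla^g_Y]-\nabla^g_{[X,Y]}$ of the Levi-Civita connection satisfies
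\[
R^g(X,Y)\xi=\kappa(\eta(Y)X-\eta(X)Y)+\mu(\eta(Y)hX-\eta(X)hY).
\]
Passing to the \emph{reversed structure} $(-\varphi,-\xi,-\eta,g)$ preserves $h$ and this condition, and interchanges $\D^+$ and $\D^-$. We will often use it to treat only one sign.

The \emph{bi-Legendrian connection} $\nabla$ \cite{Ca} preserves $\D^\pm$ and is defined by $\nabla\xi=0$ and, for $Y\in\Gamma(\D^\pm)$, by
\begin{align*}
\nabla_XY&=[X,Y]^\pm, && X\in\Gamma(\D^\mp\oplus\R\xi),\\
g(\nabla_XY,Z)&=Xg(Y,Z)-g(Y,[X,Z]), && X\in\Gamma(\D^\pm),\ Z\in\Gamma(\D^\mp).
\end{align*}
Since $d\eta$ is closed and $\xi$-invariant, all four structure tensors are parallel, and for $X,Y\in\Gamma(\D)$ we have
\begin{equation}\label{torsion}
[\xi,X]=\nabla_\xi X-\tau X,\qquad [X,Y]=\nabla_XY-\nabla_YX-Q(X,Y)-2g(X,\varphi Y)\xi.
\end{equation}
Here $Q(X,Y)=-[X,Y]^\mp$ if $X,Y\in\Gamma(\D^\pm)$, and $Q(\D^+,\D^-)=0$. Thus integrability means $Q=0$. The tensor $Q(X,Y,Z)=g(Q(X,Y),Z)$ on $\D$ vanishes unless its arguments lie in the same eigendistribution, and its cyclic sum is zero because $d\eta$ is closed.

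\subsection{Unit tangent bundles}

Our classification passes through Finsler metrics, so we work in that generality. A \emph{pseudo-Finsler metric} on a manifold $M$ of dimension $n+1$ is a positive function $F$ on an open cone in $TM\setminus0$, positively homogeneous of degree one, such that the fibre Hessian $\langle,\rangle$ of $F^2/2$ is nondegenerate. We put $T_1M=\{F=1\}$. A pseudo-Riemannian metric gives $F(u)=\sqrt{\langle u,u\rangle}$ on the spacelike vectors.

Let $X,Y$ be sections of the pull-back of $TM$ to the cone, let $u$ be the tautological section, and let $X^h,X^v$ be the horizontal and vertical lifts. The Berwald connection $D$ satisfies the following standard identities (see \cite{Sh}), which are local and do not use positive definiteness:
\begin{gather*}
D_{X^h}u=0,\quad D_{X^v}u=X,\quad D_{X^v}\langle,\rangle=2C(X,\cdot,\cdot),\quad D_{X^h}\langle,\rangle=-2L(X,\cdot,\cdot),\\
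[X^h,Y^h]=(D_{X^h}Y-D_{Y^h}X)^h-\mathcal R(X,Y)^v,\\
[X^h,Y^v]=(D_{X^h}Y)^v-(D_{Y^v}X)^h,\qquad [X^v,Y^v]=(D_{X^v}Y-D_{Y^v}X)^v.
\end{gather*}
The Cartan tensor $C$ and the Landsberg tensor $L$ are totally symmetric and vanish when an argument is $u$. The Jacobi operator $R_u=\mathcal R(\cdot,u)$ is self-adjoint and preserves $E=u^\perp$. The metric has \emph{constant flag curvature} $\bar c$ if $R_u=\bar cI$ on $E$ along $T_1M$, and then $\mathcal R(X,Y)=\bar c(\langle Y,u\rangle X-\langle X,u\rangle Y)$.

If $C=0$ and the cone has connected fibres, then $F$ comes from a pseudo-Riemannian metric. For such a metric $C=L=0$, the connection $D$ is the pull-back of the Levi-Civita connection, and $\mathcal R(X,Y)=R(X,Y)u$. Constant flag curvature, even on a small cone, then means constant sectional curvature, since $R_u$ is polynomial in $u$.

On $T_1M$, the Hilbert form $\theta$, given by $\theta(X^h)=\langle X,u\rangle$ and $\theta(X^v)=0$, is a contact form with Reeb field $\zeta=u^h$ and kernel $E^h\oplus E^v$. For constants $p,q,\tilde p,\tilde q$, write $eX=pX^h+qX^v$ and $\tilde eX=\tilde pX^h+\tilde qX^v$. Let $D^E$ be the projection of $D$ to $E$, and denote $D_\zeta$ by a prime. For $X,Y\in\Gamma(E)$ we have $D_{eX}Y=D^E_{eX}Y-q\langle X,Y\rangle u$, and so
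\begin{align}
[eX,\tilde eY]&=\tilde e(D^E_{eX}Y)-e(D^E_{\tilde eY}X)-p\tilde p\,\mathcal R(X,Y)^v+(p\tilde q-q\tilde p)\langle X,Y\rangle\zeta,\label{br1}\\
[\zeta,eX]&=e(X')-qX^h+p(R_uX)^v.\label{br2}
\end{align}

\section{The $(\kappa,\mu)$-condition and integrability}\label{sec-int}

We start with a Bianchi identity.

\begin{Lem}\label{bianchi}
For $X,Y,Z\in\D^\pm$ we have $(\nabla_\xi Q)(X,Y,Z)=(\nabla_X\sigma)(Y,Z)-(\nabla_Y\sigma)(X,Z)$.
\end{Lem}

\begin{proof}
Take $X,Y,Z\in\Gamma(\D^+)$ parallel along $\xi$, so that $[\xi,X]=-\tau X$, and likewise for $Y$ and $Z$. Differentiating $Q(X,Y,Z)=-d\eta([X,Y],Z)$ along $\xi$, we get
\begin{align*}
(\nabla_\xi Q)(X,Y,Z)&=d\eta([\tau X,Y]+[X,\tau Y],Z)+d\eta([X,Y],\tau Z)\\
&=g(\nabla_X(\tau Y)-\nabla_Y(\tau X),Z)-g(\nabla_XY-\nabla_YX,\tau Z).
\end{align*}
This is the claim for $\D^+$, and reversal gives it for $\D^-$.
\end{proof}

The necessity of \eqref{K1} below is known \cite{CKM}. We need a criterion which is also sufficient.

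\begin{Pro}\label{criterion}
{\rm(a)} The identity $R^g(X,\xi)\xi=\kappa X+\mu hX$ holds for all $X\in\D$ if and only if
\begin{equation}\label{K1}
h^2=(1+\kappa)\varphi^2,\qquad \nabla_\xi h=(2-\mu)\varphi h.
\end{equation}
{\rm(b)} The structure is a $(\kappa,\mu)$-structure if and only if \eqref{K1} holds and, for both signs,
\begin{align}
(\nabla_X\sigma)(Y,Z)&=Q(\tau X,Z,Y), && X\in\D^\mp,\ Y,Z\in\D^\pm,\label{K2}\\
\nabla_\xi Q&=\mp2Q && \text{on }\D^\pm.\label{K3}
\end{align}
In this case $Q(Y,Z,\tau X)=0$ for all $X,Y,Z\in\D$.
\end{Pro}

\begin{proof}
Put $B=\tau-\varphi$, and define $K$ on $\D$ by $g(K_XY,Z)=Q(Y,Z,X)$. For $X,Y\in\Gamma(\D)$,
\[
\nabla^g_XY=\nabla_XY+K_XY-g(BX,Y)\xi,\quad \nabla^g_X\xi=BX,\quad \nabla^g_\xi X=\nabla_\xi X-\varphi X,\quad \nabla^g_\xi\xi=0.
\]
Indeed, these formulas define a metric connection, which is torsion-free by \eqref{torsion} and the cyclic identity for $Q$. Hence
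\[
R^g(X,\xi)\xi=-(\nabla_\xi\tau)X+\varphi BX-B\tau X=(h^2-I)X+2hX-(\nabla_\xi\tau)X.
\]
Separating the parts which commute and anticommute with $\varphi$, we obtain (a).

The $(\kappa,\mu)$-condition amounts to the identity in (a) together with $R^g(X,Y)\xi=0$ for $X,Y\in\D$. For $X,Y,Z\in\D$, the same formulas give
\begin{align*}
g(R^g(X,Y)\xi,Z)={}&(\nabla_X\sigma)(Y,Z)-(\nabla_Y\sigma)(X,Z)\\
&+Q(BY,Z,X)-Q(BX,Z,Y)+Q(X,Y,(\tau+\varphi)Z).
\end{align*}
By Lemma~\ref{bianchi} and the cyclic identity, the right-hand side equals
\begin{align*}
&(\nabla_\xi Q\pm2Q)(X,Y,Z) &&\text{if }X,Y,Z\in\D^\pm,\\
&(\nabla_X\sigma)(Y,Z)-Q(\tau X,Z,Y) &&\text{if }X\in\D^\mp,\ Y,Z\in\D^\pm,\\
&Q(X,Y,\tau Z) &&\text{if }X,Y\in\D^\pm,\ Z\in\D^\mp.
\end{align*}
Finally, \eqref{K2} makes $Q(\tau X,Z,Y)$ symmetric in $Y$ and $Z$, so $Q(Y,Z,\tau X)=0$ by the cyclic identity. Thus the third expression vanishes whenever the second does.
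\end{proof}

The next result was proved in \cite{CKM} for $\kappa\neq-1$. Example~\ref{ex-nonint} will show that the exception cannot be removed when $n\geq2$.

\begin{Th}\label{th-int}
Every paracontact $(\kappa,\mu)$-space with $(\kappa,\mu)\neq(-1,0)$ is integrable.
\end{Th}

\begin{proof}
If $\kappa\neq-1$, then $\tau$ is invertible on $\D$, and $Q=0$ by the last assertion of Proposition~\ref{criterion}.

Let $\kappa=-1$, so that $\tau^2=0$. Take $X,Y,Z\in\Gamma(\D^+)$ parallel along $\xi$, and put $f=Q(X,Y,Z)=-d\eta([X,Y],Z)$. By \eqref{torsion} and \eqref{K1},
\[
[\xi,X]=-\tau X,\qquad [\xi,[\xi,X]]=(\mu-2)[\xi,X],
\]
and likewise for $Y$ and $Z$. Therefore $\xi\xi f=(\mu-2)\xi f-2w$, where
\begin{align*}
w&=d\eta([\tau X,\tau Y],Z)+d\eta([\tau X,Y],\tau Z)+d\eta([X,\tau Y],\tau Z)\\
&=g(\nabla_{\tau X}(\tau Y)-\nabla_{\tau Y}(\tau X),Z)-g(\nabla_{\tau X}Y-\nabla_{\tau Y}X,\tau Z)\\
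&=(\nabla_{\tau X}\sigma)(Y,Z)-(\nabla_{\tau Y}\sigma)(X,Z).
\end{align*}
By \eqref{K2} and $\tau^2=0$, we have $w=0$. Since $\xi f=-2f$ by \eqref{K3}, it follows that $4f=-2(\mu-2)f$, that is, $\mu f=0$. So $\D^+$ is involutive if $\mu\neq0$, and so is $\D^-$ by reversal.
\end{proof}

\section{Paracontact $g$-natural $(\kappa,\mu)$-spaces}\label{sec-nat}

It is convenient to describe the structures of \cite{CM} by their eigendistributions.

\begin{Def}
Fix constants $\rho>0$ and $p_\pm,q_\pm$ with $p_+q_--p_-q_+=1$, and put $e_\pm X=p_\pm X^h+q_\pm X^v$. The corresponding \emph{$g$-natural paracontact metric structure} on $T_1M$ is given by $\eta=\theta/\rho$, $\xi=\rho\zeta$ and $\D^\pm=e_\pm(E)$.
\end{Def}

By \eqref{br1}, $g(e_+X,e_-Y)=\langle X,Y\rangle/(2\rho)$. Since $X^h=q_-e_+X-q_+e_-X$ and $X^v=p_+e_-X-p_-e_+X$, we find, for $X,Y\in E$,
\[
g(X^h,Y^h)=(a+c)\langle X,Y\rangle,\quad g(X^h,Y^v)=b\langle X,Y\rangle,\quad g(X^v,Y^v)=a\langle X,Y\rangle,\quad g(\zeta,\zeta)=a+c+d,
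\]
where
\begin{equation}\label{abcd}
a=-\frac{p_+p_-}{\rho},\quad b=\frac{p_+q_-+p_-q_+}{2\rho},\quad a+c=-\frac{q_+q_-}{\rho},\quad a+c+d=\frac1{\rho^2}.
\end{equation}
Thus $\alpha:=a(a+c)-b^2$ satisfies $-4\alpha=a+c+d=\rho^{-2}$, which is the condition of \cite[Theorem 1]{CM}. Every solution of that condition arises from \eqref{abcd}, as one sees by factorising the indefinite form $(a+c)x^2+2bxy+ay^2$. Over a Riemannian manifold we therefore have exactly the structures of \cite{CM}.

On $E$, define the commuting operators
\[
S_\pm=q_\pm^2+p_\pm^2R_u,\qquad W=q_+q_-+p_+p_-R_u.
\]
They satisfy $S_+S_-=W^2+R_u$. Equation \eqref{br2} becomes $[\zeta,e_\pm X]=e_\pm(X'\mp WX)\pm e_\mp(S_\pm X)$. Comparing with \eqref{torsion}, we get
\begin{equation}\label{h}
\nabla_\xi e_\pm X=\rho e_\pm(X'\mp WX),\quad he_\pm X=\rho e_\mp(S_\pm X),\quad \sigma(e_\pm X,e_\pm Y)=\mp\tfrac12\langle S_\pm X,Y\rangle.
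\end{equation}
So $(\nabla_\xi h)e_\pm X=\rho^2e_\mp((S_\pm'\pm2WS_\pm)X)$, and \eqref{K1} is equivalent to
\begin{equation}\label{jacobi}
\rho^2S_+S_-=1+\kappa,\qquad p_\pm^2R_u'=\pm(m-2W)S_\pm,\qquad\text{where } m=(\mu-2)/\rho.
\end{equation}

\begin{Lem}\label{const}
Let $F$ have constant flag curvature $\bar c$, so that $S_\pm$ and $W$ are numbers. Then every $g$-natural structure is integrable and satisfies \eqref{K1} with
\begin{equation}\label{values0}
1+\kappa=\rho^2S_+S_-=\rho^2(W^2+\bar c),\qquad \mu=2+2\rho W.
\end{equation}
Moreover, for $X,Y,Z\in E$,
\begin{equation}\label{dsigma}
\begin{aligned}
(\nabla_{e_\mp X}\sigma)(e_\pm Y,e_\pm Z)&=\mp S_\pm(q_\mp C-p_\mp L)(X,Y,Z),\\
(\nabla_{e_\pm X}\sigma)(e_\pm Y,e_\pm Z)&=\pm S_\pm(q_\pm C-p_\pm L)(X,Y,Z).
\end{aligned}
\end{equation}
In particular, the structure is a $(\kappa,\mu)$-structure if and only if $S_\pm(q_\mp C-p_\mp L)=0$ for both signs.
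\end{Lem}

\begin{proof}
The values \eqref{values0} solve \eqref{jacobi}. Since $\mathcal R$ vanishes on $E\times E$, equation \eqref{br1} gives $Q=0$ and $\nabla_{e_\mp X}e_\pm Y=e_\pm(D^E_{e_\mp X}Y)$. As $\nabla g=0$, it follows that
\[
\nabla_{e_\pm X}e_\pm Y=e_\pm(D^E_{e_\pm X}Y+V),\qquad\text{where }\langle V,Z\rangle=2(q_\pm C-p_\pm L)(X,Y,Z).
\]
Differentiating the last formula in \eqref{h}, we obtain \eqref{dsigma}. The final assertion follows from Proposition~\ref{criterion}.
\end{proof}

\begin{Th}\label{th-natural}
Let $(M,\langle,\rangle)$ be a connected pseudo-Riemannian manifold of dimension $n+1\geq2$ with $T_1M\neq\emptyset$. For any $g$-natural paracontact metric structure on $T_1M$, the following are equivalent:
\begin{itemize}
\item[(i)] it is a $(\kappa,\mu)$-structure for some constants $\kappa,\mu$;
\item[(ii)] $R^g(X,\xi)\xi=\kappa X+\mu hX$ for all $X\in\D$ and some constants $\kappa,\mu$;
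\item[(iii)] $M$ has constant sectional curvature $\bar c$.
\end{itemize}
In this case one can take
\begin{equation}\label{values}
\kappa=\frac{(a+c+a\bar c)^2-4\alpha\bar c}{16\alpha^2}-1,\qquad \mu=\frac{a\bar c-d}{2\alpha}.
\end{equation}
The structure is paraSasakian if and only if $b=0$ and $\bar c=(a+c)/a$.
\end{Th}

\begin{proof}
Clearly (i) implies (ii). Assume (iii). As $C=L=0$, Lemma~\ref{const} gives (i). By \eqref{abcd} we have $W=-\rho(a+c+a\bar c)$, which turns \eqref{values0} into \eqref{values}. The structure is integrable, so it is paraSasakian if and only if $S_+=S_-=0$. We have
\begin{equation}\label{diff}
p_+^2S_--p_-^2S_+=2\rho b.
\end{equation}
If $b=0$, then $p_+q_-=-p_-q_+=\frac12$. Hence $a\neq0$, the number $s=q_+/p_+=-q_-/p_-$ is not zero, and
\begin{equation}\label{b0}
S_\pm=p_\pm^2(R_u+s^2),\qquad s^2=-(a+c)/a.
\end{equation}
The last assertion follows from \eqref{diff} and \eqref{b0}.

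Now assume (ii), so that \eqref{jacobi} holds. Under $u\mapsto-u$ the operator $R_u$ is even, whereas $R'_u=(\nabla^M_uR)(\cdot,u)u$ is odd. Since $p_+$ and $p_-$ are not both zero, we get
\begin{equation}\label{split}
R'_u=0,\qquad (m-2W)S_\pm=0.
\end{equation}
We must show that $R_u$ is a constant multiple of the identity on $E$.

If $a=0$, then exactly one of $p_\pm$ vanishes, say $p_-$. Then $S_-=q_-^2\neq0$, and the first equation of \eqref{jacobi} determines $R_u$ as such a multiple.

Let $a\neq0$, so that $p_+p_-\neq0$. If $b\neq0$, then \eqref{diff} and \eqref{split} give $2W=m$. If $\kappa\neq-1$, then $S_+$ is invertible and again $2W=m$. In both cases the claim follows from the definition of $W$.

There remains the case $b=0$, $\kappa=-1$, in which $(R_u+s^2)^2=0$ on $E$ by \eqref{b0}. It suffices to prove that $R_u$ is diagonalisable over $\mathbb C$, which is automatic if $M$ is Riemannian. In general, $R'_u=0$ for all unit vectors implies, by the usual polarisation, that $M$ is locally symmetric. Fix $x\in M$, put $\mathfrak m=T_xM$, and let $\mathfrak h\subset\mathfrak{so}(\mathfrak m)$ be spanned by the curvature operators. Then $\mathfrak g=\mathfrak h\oplus\mathfrak m$ is a symmetric Lie algebra with $[X,Y]=-R(X,Y)$ on $\mathfrak m$, and $\operatorname{ad}_u^2|_{\mathfrak m}=-R_u$.

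The Killing form of $\mathfrak g$ takes the value $-2\operatorname{tr}R_u=2ns^2$ on each unit vector $u$, so it is nondegenerate on $\mathfrak m$. Its kernel is therefore an ideal contained in $\mathfrak h$. This ideal acts trivially on $\mathfrak m$ and so is zero. Thus $\mathfrak g$ is semisimple.

Let $u=u_{\rm ss}+u_{\rm nil}$ be the Jordan decomposition of a unit vector. By uniqueness, the involution of $\mathfrak g$ changes the sign of both parts, so they lie in $\mathfrak m$. From $[u,u_{\rm nil}]=0$ we get $R_uu_{\rm nil}=0$. Since $R_u$ is invertible on $u^\perp$, the vector $u_{\rm nil}$ is a multiple of $u$, and $u$ is not nilpotent. Hence $u_{\rm nil}=0$ and $R_u$ is diagonalisable over $\mathbb C$.
\end{proof}

\begin{Rk}\label{rk-local}
The equations \eqref{jacobi} are polynomial in $u$, and the complex quadric $\langle u,u\rangle=1$ is irreducible. So if (ii) holds on an open subset of $T_1M$, it holds on every fibre meeting that subset, and (iii) holds on its projection.
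\end{Rk}

\begin{Rk}
By \eqref{values}, a space form gives a non-paraSasakian $(-1,\mu)$-space exactly when $b\neq0$ and $(a+c+a\bar c)^2=4\alpha\bar c$. For instance, $M$ flat with $a=d=1$, $b=\frac12$, $c=-1$ gives a $(-1,2)$-space with $h^2=0\neq h$. Such cases are omitted from Theorem 4, and from the assertion $\kappa\neq-1$ in Theorem 5(b), of the arXiv version of \cite{CM}. The proof there assumes that both roots of a quadratic equation occur as eigenvalues of $R_u$.
\end{Rk}

\section{Classification of paracontact $(\kappa,\mu)$-spaces with $\kappa\neq-1$}\label{sec-class}

We will now recover the base manifold from an abstract $(\kappa,\mu)$-space. The idea of reading a nondegenerate Legendre foliation as a bundle of Finsler indicatrices goes back to Pang \cite{Pa}. Put $s=\mu/2-1$ and consider the $g$-natural structure
\begin{equation}\label{model}
\rho=1,\qquad e_+X=X^h+sX^v,\qquad e_-X=X^v,
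\end{equation}
whose parameters are $a=0$, $b=\frac12$, $c=1-\frac\mu2$ and $d=\frac\mu2$.

\begin{Th}\label{th-finsler}
Let $N$ be a paracontact $(\kappa,\mu)$-space such that $\D^-$ is involutive and $h$ is injective on $\D^-$. Then $N$ is locally isomorphic to the unit tangent bundle, with the structure \eqref{model}, of a pseudo-Finsler manifold satisfying
\begin{equation}\label{finsler}
R_u=(1+\kappa-s^2)I\ \text{ on }E,\qquad L=sC,\qquad (1+\kappa)C=0.
\end{equation}
Conversely, \eqref{finsler} implies that \eqref{model} is a $(\kappa,\mu)$-structure with these two properties.
\end{Th}

\begin{proof}
After shrinking $N$, the leaves of $\D^-$ are the fibres of a submersion $\pi:N\to M$. Define $j:N\to TM$ by $j(z)=\pi_*\xi_z$. For $Y\in\Gamma(\D^-)$ and a function $f$ on $M$, we have $Y\xi(f\circ\pi)=[Y,\xi](f\circ\pi)$. So, by \eqref{torsion},
\[
j_*Y=(\pi_*[Y,\xi])^v=(\pi_*\tau Y)^v.
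\]
Both $\tau:\D^-\to\D^+$ and $\pi_*:\D^+\oplus\R\xi\to TM$ are isomorphisms on fibres. Hence $j$ is an immersion, and the vertical vectors tangent to its image form $(\pi_*\D^+)^v$, which does not contain the radial vector $(\pi_*\xi)^v$. Shrinking again, we can identify $N$ with the level set $\{F=1\}$ of a positive homogeneous function $F$ on an open cone with connected fibres.

The form $\theta=\sum F_{u^i}dx^i$ is the pull-back of the covector which is $1$ on $u=\pi_*\xi$ and vanishes on the tangent space $\pi_*\D^+$ to the indicatrix. Thus $\theta=\eta$. For $X\in\pi_*\D^+$ and $V\in\D$, we have $2d\theta(X^v,V)=\langle X,\pi_*V\rangle$, so the Hessian $\langle,\rangle$ is nondegenerate on $\pi_*\D^+$. Since also $\langle u,u\rangle=1$ and $\langle u,X\rangle=0$, the function $F$ is a pseudo-Finsler metric. Moreover, $\xi=\zeta$ and $\D^-=E^v$.

As $\D^+$ is Legendrian and complementary to $E^v$, it equals $\{X^h+(\Sigma X)^v: X\in E\}$ for a self-adjoint operator $\Sigma$. By \eqref{br2}, $[\xi,X^v]=(X')^v-X^h$. Therefore
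\[
\nabla_\xi X^v=(X'+\Sigma X)^v,\qquad \tau X^v=X^h+(\Sigma X)^v,\qquad \sigma(X^v,Y^v)=\tfrac12\langle X,Y\rangle.
\]
Since $D_\zeta\langle,\rangle=0$, this gives $(\nabla_\xi\sigma)(X^v,Y^v)=-\langle\Sigma X,Y\rangle$. On the other hand, \eqref{K1} says that $\nabla_\xi\sigma=(2-\mu)\sigma$ on $\D^-$. Hence $\Sigma=sI$, and the structure is \eqref{model}.

For this structure $S_+=R_u+s^2$, $S_-=1$ and $W=s$. So the first equation in \eqref{jacobi} is the first condition in \eqref{finsler}. Once it holds, Lemma~\ref{const} shows that the $(\kappa,\mu)$-condition is equivalent to $(1+\kappa)C=0$ and $sC-L=0$. This proves both directions.
\end{proof}

If $N$ is a connected $(\kappa,\mu)$-space with $\kappa\neq-1$, the form $g(h\,\cdot,\cdot)$ is nondegenerate on $\D^-$. We call the number $k$ of its negative squares the \emph{index} of $N$.

\begin{Th}\label{th-class}
Let $N$ be a connected paracontact $(\kappa,\mu)$-space of dimension $2n+1$ and index $k$, with $\kappa\neq-1$. Then $N$ is locally isomorphic to $T_1M$ with the $g$-natural structure \eqref{model}, where $M$ is a pseudo-Riemannian manifold of signature $(n+1-k,k)$ and constant curvature
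\[
\bar c=1+\kappa-\left(1-\frac\mu2\right)^2.
\]
Two such spaces are locally isomorphic if and only if they have the same $n$, $\kappa$, $\mu$ and $k$. All values $n\geq1$, $\kappa\neq-1$, $\mu\in\R$ and $0\leq k\leq n$ occur, and all these spaces are locally homogeneous.
\end{Th}

\begin{proof}
By \eqref{K1} and Theorem~\ref{th-int}, the hypotheses of Theorem~\ref{th-finsler} hold. From \eqref{finsler} we get $C=0$, so $M$ is pseudo-Riemannian of constant curvature $\bar c$. Its signature follows from $g(hX^v,Y^v)=\frac12\langle X,Y\rangle$ for $X,Y\in E$. The converse part of Theorem~\ref{th-finsler} shows that all values occur.

Since $h\neq0$, the numbers $n,\kappa,\mu,k$ are invariants of the structure. Given two manifolds with the same signature and the same constant curvature, and a unit spacelike vector on each, there is a local isometry taking one vector to the other. Its differential is a local isomorphism of the structures \eqref{model}. This gives uniqueness and local homogeneity.
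\end{proof}

We can also say which spaces belong to the original family of \cite{CM}.

\begin{Cor}
A space as in Theorem~\ref{th-class} is locally isomorphic to a $g$-natural structure over a Riemannian manifold if and only if either $k=0$, or $k=n$ and $1+\kappa<(1-\mu/2)^2$.
\end{Cor}

\begin{proof}
Such a base has constant curvature $\bar c$ by Theorem~\ref{th-natural} and Remark~\ref{rk-local}, and $\rho^2\bar c=1+\kappa-(1-\mu/2)^2$ by \eqref{values0}. By \eqref{h}, $k=0$ if $S_->0$ and $k=n$ if $S_-<0$. The latter requires $\bar c<0$.

Conversely, the case $k=0$ is contained in Theorem~\ref{th-class}. In the other case, take $\rho=1$ and $\bar c=1+\kappa-(1-\mu/2)^2<0$. Choose $(p_-,q_-)$ with $S_-=-1$, and $(p_+,q_+)$ with $p_+q_--p_-q_+=1$. Adding a multiple of $(p_-,q_-)$ to $(p_+,q_+)$, we can arrange that $W=\mu/2-1$. This gives a $(\kappa,\mu)$-space of index $n$, and Theorem~\ref{th-class} applies.
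\end{proof}

\section{Paracontact $(-1,\mu)$-spaces}\label{sec-minus}

\subsection{Spaces arising from unit tangent bundles}

We first determine how much of Theorem~\ref{th-class} survives when $\kappa=-1$.

\begin{Cor}\label{cor-minus}
Let $z$ be a point of a paracontact $(-1,\mu)$-space with $h_z\neq0$. The space is isomorphic near $z$ to a $g$-natural structure over a pseudo-Riemannian manifold if and only if, near $z$, the tensor $h$ is injective on $\D^+$ or on $\D^-$ and $\nabla_Xh=0$ for all $X\in\D$.
\end{Cor}

\begin{proof}
For a $g$-natural structure, the base has constant curvature by Theorem~\ref{th-natural} and Remark~\ref{rk-local}. The numbers $S_\pm$ are not both zero, so both conditions follow from \eqref{h} and \eqref{dsigma}.

Conversely, the map $u\mapsto-u$ takes the reverse of a $g$-natural structure to a $g$-natural structure, so we may assume that $h$ is injective on $\D^-$. Lemma~\ref{bianchi} and \eqref{K3} give $Q=0$. Hence Theorem~\ref{th-finsler} applies, and the second line of \eqref{dsigma}, with the lower signs, gives $C=0$.
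\end{proof}

By Theorems~\ref{th-int} and~\ref{th-finsler}, the $(-1,\mu)$-spaces with $\mu\neq0$ and $h$ injective on $\D^-$ are, locally, exactly the bundles \eqref{model} of the pseudo-Finsler metrics with flag curvature $-s^2$ and $L=sC$. There are many of these with $C\neq0$.

\begin{Ex}
For $\mu=2$ we have $s=0$, and every Minkowski norm on $\R^{n+1}$ satisfies \eqref{finsler}.

For $\mu\neq2$, let $\Omega\subset\R^{n+1}$ be a bounded, smooth, strongly convex domain. Its Funk metric is defined by $x+u/F(x,u)\in\partial\Omega$. It has flag curvature $-\frac14$ and spray coefficients $G^i=\frac12Fu^i$ \cite{Ok,Sh}. Hence
\[
L_{ijk}=-\tfrac12FF_{u^l}\,G^l_{u^iu^ju^k}=-\tfrac12FC_{ijk},
\]
and \eqref{finsler} holds with $\kappa=-1$ and $s=-\frac12$. Replacing $F$ by $\lambda F(x,\pm u)$, with $\lambda>0$, gives $s=\mp1/(2\lambda)$, that is, any $s\neq0$.

In these examples $h$ has rank $n$, which is the maximum allowed by $h^2=0$. By \eqref{dsigma} and Corollary~\ref{cor-minus}, they do not come from a pseudo-Riemannian base near any point where $C\neq0$. The construction in Theorem~\ref{th-finsler} is canonical, so a local isomorphism induces linear equivalences between pieces of the indicatrices. These are translates of an arbitrary strongly convex hypersurface of $\R^{n+1}$. Thus, for every $\mu$ and $n$, the local isomorphism classes depend on at least one arbitrary function of $n$ variables. Non-isometric families with $n=1$ were given in \cite{Da}.
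\end{Ex}

\subsection{Spaces arising from paraSasakian structures}

For $\mu\neq2$ we can drop every assumption on the rank of $h$. A related passage from contact metric $(\kappa,\mu)$-spaces to Sasakian and paraSasakian structures appears in \cite{CCM}.

\begin{Th}\label{th-twist}
Let $\nu=\mu-2\neq0$. Let $(\varphi_0,\xi,\eta,g_0)$ be a paraSasakian structure with eigendistributions $\D_0^\pm$ and bi-Legendrian connection $\nabla^0$. Let $P$ be a self-adjoint endomorphism of $\D$ with $P\D_0^\pm\subset\D_0^\mp$ and $P^2=0$, such that, for both signs and all $Y\in\D_0^\pm$,
\begin{itemize}
\item[(P1)] $(\nabla^0_\xi P)Y=\pm\nu PY$;
\item[(P2)] $(\nabla^0_XP)Y=0$ for $X\in\D_0^\mp$;
\item[(P3)] if $\mu\neq0$, then $(\nabla^0_XP)Y=(\nabla^0_YP)X$ for $X\in\D_0^\pm$.
\end{itemize}
Then $\eta$ and $\D^\pm=(I+P)\D_0^\pm$ define a paracontact $(-1,\mu)$-structure, with $h=\nu P$. Every paracontact $(-1,\mu)$-structure arises in this way from exactly one paraSasakian structure and one $P$.
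\end{Th}

\begin{proof}
The algebraic conditions give $d\eta(PX,Y)=-d\eta(X,PY)$, so $I+P$ and its inverse $I-P$ preserve $d\eta$ on $\D$. We write $\hat Y=Y+PY$, and note that $P\D_0^\pm\subset\D_0^\mp\cap\D^\mp$.

\emph{Step 1: condition \eqref{K1}.} Suppose first only that $\varphi_0$ is $K$-paracontact, so that $\nabla^0_\xi=\mathcal L_\xi$, and that (P1) holds. If $Y\in\Gamma(\D_0^\pm)$ is $\xi$-invariant, then $[\xi,\hat Y]=[\xi,PY]=\pm\nu PY\in\D^\mp$. By \eqref{torsion},
\[
\nabla_\xi\hat Y=0,\qquad h\hat Y=\nu PY,\qquad \nabla_\xi(h\hat Y)=\pm\nu h\hat Y.
\]
So $h=\nu P$, and \eqref{K1} holds with $\kappa=-1$.

Conversely, given a structure satisfying \eqref{K1} with $\kappa=-1$, put $P=h/\nu$ and $\D_0^\pm=(I-P)\D^\pm$. If $V\in\Gamma(\D^\pm)$ is parallel along $\xi$, then $[\xi,V]=[\xi,PV]=\pm\nu PV$. Hence $V-PV$ is $\xi$-invariant, $\varphi_0$ is $K$-paracontact, and (P1) holds. It remains to show that, in this setting, \eqref{K2} and \eqref{K3} together are equivalent to integrability of $\varphi_0$, (P2) and (P3). By reversal, it is enough to compute with the upper signs.

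\emph{Step 2: integrability of $\varphi_0$.} Say that a function or vector field has \emph{weight} $l$ if $\mathcal L_\xi$ multiplies it by $l\nu$. A sum of terms of distinct weights vanishes only if each term does. Below, $X,Y,Z$ are $\xi$-invariant. If $Y\in\Gamma(\D_0^\pm)$, then $PY$ has weight $\pm1$.

For $X,Y,Z\in\Gamma(\D_0^+)$, expand
\[
f=Q(\hat X,\hat Y,\hat Z)=-d\eta([\hat X,\hat Y],\hat Z)=f_0+f_1+f_2+f_3,
\]
where $f_l$ collects the terms with $l$ factors $P$ and has weight $l$. Condition \eqref{K3} reads $\xi f=-2f$, and it forces $f_0=-d\eta([X,Y],Z)$ to vanish. So in both directions of the proof we may now assume that $\varphi_0$ is paraSasakian. Then $[V,V']\equiv\nabla^0_VV'-\nabla^0_{V'}V$ modulo $\xi$, for $V,V'\in\Gamma(\D)$.

\emph{Step 3: condition \eqref{K2}.} For $V\in\D$ and $Y,Z\in\D_0^+$, put $A(V,Y,Z)=g_0((\nabla^0_VP)Y,Z)$. This tensor is symmetric in $Y,Z$ and has weight $1$, since the flow of $\xi$ preserves $\nabla^0$ and $g_0$. For $X,Y\in\Gamma(\D_0^+)$ we have $[\hat X,\hat Y]\equiv(\nabla^0_{\hat X}P)Y-(\nabla^0_{\hat Y}P)X$ modulo $\D^+\oplus\R\xi$. Hence
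\begin{equation}\label{QA}
Q(\hat X,\hat Y,\hat Z)=A(\hat Y,X,Z)-A(\hat X,Y,Z),\qquad X,Y,Z\in\D_0^+.
\end{equation}
Now let $X\in\Gamma(\D_0^-)$ and $Y,Z\in\Gamma(\D_0^+)$. For any vector $V$, we have $\sigma(V,\hat Z)=-\nu g_0(V,PZ)$. Using $\nabla_{\hat X}\hat Y=[\hat X,\hat Y]^+$ and $P\,\nabla^0P=-(\nabla^0P)P$, we find
\begin{align*}
-\tfrac1\nu(\nabla_{\hat X}\sigma)(\hat Y,\hat Z)&=\hat Xg_0(PY,Z)-g_0([\hat X,\hat Y],PZ)-g_0([\hat X,\hat Z],PY)\\
&=A(\hat X,Y,Z)-A(\hat Y,PX,Z)-A(\hat Z,PX,Y).
\end{align*}
Also $\tau\hat X=\nu PX$ and $\widehat{PX}=PX$, so \eqref{QA} gives
\[
-\tfrac1\nu Q(\tau\hat X,\hat Z,\hat Y)=A(PX,Y,Z)-A(\hat Z,PX,Y).
\]
Thus \eqref{K2} is equivalent to
\begin{equation}\label{AA}
A(X,Y,Z)=A(Y,PX,Z)+A(PY,PX,Z),\qquad X\in\D_0^-,\ Y,Z\in\D_0^+.
\end{equation}
If (P2) holds for both signs, all three terms vanish, because $A(Y,PX,Z)=-g_0(P(\nabla^0_YP)X,Z)$. Conversely, assume \eqref{AA}. Taking $X\in P\D_0^+$ shows that $A(PY,\cdot,\cdot)=0$ for all $Y\in\D_0^+$, so the last term always vanishes. The other two terms have weights $1$ and $0$, so they vanish too. This gives (P2).

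\emph{Step 4: condition \eqref{K3}.} Given (P2), equation \eqref{QA} becomes $f=A(Y,X,Z)-A(X,Y,Z)$, which has weight $1$. So \eqref{K3} reads $(\nu+2)f=\mu f=0$, and this is (P3).
\end{proof}

The conditions (P1) and (P2) can be solved locally. Choose functions $z_\pm$, constant along $\D_0^\mp$, with $\xi z_\pm=1$. Then (P1) and (P2) say that $g_0(P\,\cdot,\cdot)$ on $\D_0^\pm$ is $e^{\pm\nu z_\pm}$ times the pull-back of an arbitrary symmetric tensor on the leaf space of $\D_0^\mp\oplus\R\xi$. For $\mu=0$, the only other constraint is the algebraic one $P^2=0$.

\begin{Ex}\label{ex-nonint}
On $\R^{2n+1}$, take $\eta=dz-\sum y_i\,dx_i$. Let $\D_0^+$ be spanned by the fields $X_i=\partial_{x_i}+y_i\partial_z$, and $\D_0^-$ by the fields $\partial_{y_i}$. This structure is paraSasakian, and all these fields are $\nabla^0$-parallel. The tensor given by $PX_i=e^{-2z}\partial_{y_i}$ and $P\partial_{y_i}=0$ satisfies the hypotheses of Theorem~\ref{th-twist} with $\mu=0$. If $n\geq2$, then
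\[
[\hat X_1,\hat X_2]=2e^{-2z}(y_2\partial_{y_1}-y_1\partial_{y_2}),
\]
so the resulting $(-1,0)$-space is not integrable. The Lie brackets of the rank-one $(-1,0)$-spaces in \cite[Section 2]{M2} show that those are not integrable either, for $n\geq2$.
\end{Ex}

\begin{Rk}
A $\D_t$-homothetic deformation replaces $\eta$ by $t\eta$ and keeps $\D^\pm$. It preserves $\nabla$ and the vector-valued tensor $Q$, and divides $\xi$ and $h$ by $t$. For $t\neq0,1$, condition \eqref{K3} can hold both before and after the deformation only if $Q=0$. So, by Proposition~\ref{criterion}, the deformation of a $(\kappa,\mu)$-space satisfies a nullity condition of the same type if and only if the space is integrable. By Theorem~\ref{th-int}, the invariance stated in \cite[Section 3]{CKM} therefore holds with exactly one class of exceptions, the non-integrable $(-1,0)$-spaces.
\end{Rk}

For $\kappa=-1$ our results are structure theorems and do not give a list of models. We have not solved (P3) or \eqref{finsler} in general; for $\mu=2$, the latter asks for all Landsberg metrics of zero flag curvature. For the $(-1,2)$-spaces on which $h$ has a kernel in both $\D^+$ and $\D^-$, we have only their integrability and the criterion of Proposition~\ref{criterion}.

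\end{document}
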